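\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\circum}{circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}

\title{The toughness threshold for polynomial circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C38; Secondary 05C40}
\keywords{Graph toughness, circumference, spanning subgraphs of bounded degree}

\begin{document}
\begin{abstract}
We prove that every $t$-tough $n$-vertex graph has a cycle of length $\Omega_t(\log^2 n)$ if $t>1$, and a cycle of length $n^{\Omega_t(1)}$ if $t>2$. We also construct $2$-tough graphs of circumference $O(\log^2 n)$. Thus the first bound has the correct order for all $1<t\le2$, and the polynomial bound conjectured by Segal and Verstraete for $t>1$ holds exactly when $t>2$.
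\end{abstract}
\maketitle

\section*{AI declaration statement}
The results and text of this paper were produced by Claude, an AI system. The proofs have not been checked by a human referee. Three published results, Theorems~\ref{thm:FNR}, \ref{thm:BL} and~\ref{thm:CGYZ}, are used without proof in establishing the new bounds.

\section{Introduction}

Graphs in this paper are finite and simple. Write $\omega(G)$ for the number of components of a graph $G$, and $\circum(G)$ for its \emph{circumference}, the greatest length of a cycle in $G$. We call $G$ \emph{$t$-tough} if every $S\subseteq V(G)$ with $\omega(G-S)\ge2$ satisfies
\[
 |S|\ge t\,\omega(G-S).
\]
In particular, a non-complete $t$-tough graph has connectivity at least $2t$. Let $\gamma(t,n)$ be the least circumference of a $2$-connected $t$-tough graph on $n$ vertices. The length of a path is its number of edges, and logarithms without a subscript are natural.

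\bigskip

Chv\'atal's conjecture~\cite{Chvatal} asserts that $\gamma(t,n)=n$ once $t$ exceeds some absolute constant; its history is covered in the survey~\cite{BBS}. Broersma, van den Heuvel, Jung, and Veldman~\cite{BHJV} showed that $\gamma(t,n)=O(\log n)$ for $t\le1$, and conjectured a logarithmic lower bound for every $t>0$. This was proved in 2026 by Shan~\cite{Shan} and by Segal and Verstraete~\cite{SV1}, the latter in the form
\begin{equation}\label{eq:SV}
 \gamma(t,n)\ge\frac{2\log n-2\log\log n}{\log(1+1/t)}-O_t(1).
\end{equation}
The order of $\gamma(t,n)$ is therefore known for $t\le1$. For the remaining values of $t$, Segal and Verstraete~\cite[Conjecture~1.5]{SV2} predicted polynomial growth:

\begin{conjecture}\label{conj}
If $t>1$, then there is $\delta_t>0$ such that $\gamma(t,n)\ge n^{\delta_t}$ for all $n\ge3$.
\end{conjecture}

They proved in~\cite{SV2} that $\gamma(t,n)=\Omega(n^{9/176})$ for $t>14$, with the exponent rising to $9/131$ for $t\ge266/5$, and noted that their method gives $\exp(\Omega(\sqrt{\log n}))$ for $t>2$. For $1<t\le2$ we know of no earlier superlogarithmic bound. In the other direction, Bauer, Broersma, and Veldman~\cite{BBV} found non-hamiltonian $2$-tough graphs, and Lesniak and Schmeichel (see~\cite{SV2}) found $2$-tough graphs of circumference at most $(1/2+o(1))n$. Linear bounds are known under stronger hypotheses: Christoph, Hunter, and Sudakov~\cite{CHS} obtain an almost spanning cycle from polylogarithmic toughness, and Ma and Zhao~\cite{MZ} obtain a cycle of linear length from a condition in which components are weighted by their size. Our main result improves the order of \eqref{eq:SV} for every $t>1$:

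\begin{theorem}\label{thm:main}
Let $0<\eps\le1$, and let $G$ be a graph on $n\ge3$ vertices. If $G$ is $(1+\eps)$-tough, then
\begin{equation}\label{eq:main1}
 \circum(G)\ge\frac{\eps}{320\log(65/\eps)}\,\log^2 n.
\end{equation}
If $G$ is $(2+\eps)$-tough and $n$ is sufficiently large in terms of $\eps$, then
\begin{equation}\label{eq:main2}
 \circum(G)\ge n^{1/(10+\log_2(1/\eps))}.
\end{equation}
\end{theorem}

For instance, large $3$-tough graphs have cycles of length at least $n^{1/10}$, and the exponent in \eqref{eq:main2} exceeds $9/131$ already at toughness $2+1/16$. We have not optimized the constants, and for very large $t$ the cycle-merging method of~\cite{SV2,MZ} appears better suited to improving the exponent. However, neither the order of \eqref{eq:main1} nor the threshold $2$ for \eqref{eq:main2} can be improved:

\begin{theorem}\label{thm:example}
For every $n\ge6$ there is a $2$-tough $n$-vertex graph $G$ with $\circum(G)\le24(\log_2n)^2$.
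\end{theorem}

Together with the known case $t\le1$, these theorems give three regimes.

\begin{corollary}\label{cor}
For fixed $t>0$, as $n\to\infty$,
\[
 \gamma(t,n)=
 \begin{cases}
  \Theta(\log n)&\text{if }t\le1,\\
  \Theta(\log^2n)&\text{if }1<t\le2,\\
  n^{\Theta(1)}&\text{if }t>2.
 \end{cases}
\]
In particular, Conjecture~\ref{conj} is false for $1<t\le2$ and true for $t>2$.
\end{corollary}

The growth of the exponent just above the threshold is left open.

\begin{problem}
Determine the order of magnitude, as $\eps\to0$, of
\[
 \liminf_{n\to\infty}\frac{\log\gamma(2+\eps,n)}{\log n}.
\]
\end{problem}

By \eqref{eq:main2}, this quantity is $\Omega(1/\log(1/\eps))$.

\section{Toughness and spanning subgraphs of bounded degree}\label{sec:degree}

Win~\cite{Win} proved that an $\eps$-tough graph has a spanning tree of maximum degree at most $\lceil1/\eps\rceil+2$, and this is the starting point of Shan's argument~\cite{Shan}. Both parts of Theorem~\ref{thm:main} rest on an extension to higher connectivity.

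\begin{theorem}\label{thm:span}
Let $k\ge2$ be an integer and $0<\eps\le1$. Every $(k-1+\eps)$-tough graph on at least $k+1$ vertices has a $k$-connected spanning subgraph of maximum degree at most $8k^3/\eps$.
\end{theorem}

The closest results we know are due to Hasanvand. They concern edge-disjoint spanning trees of small degree~\cite{Has1}, and $2$-connected spanning subgraphs of maximum degree at most three in $16$-tough graphs having a $2$-factor of girth at least five~\cite{Has2}.

The threshold $k-1$ and the factor $1/\eps$ are both necessary. Take a clique partitioned into sets $K_0,K_1,\dots,K_m$, where $|K_0|=a\ge k-1$ and the other sets have size $k-1$, and for $1\le i\le m$ add a vertex $v_i$ with neighborhood $K_0\cup K_i$. A vertex cut contains $K_0$, and if it contains exactly $j$ of the other sets, it leaves at most $j+1$ components. So the graph is $\bigl(k-1+\frac{a-k+1}{m+1}\bigr)$-tough. In a $k$-connected spanning subgraph each $v_i$ has a neighbor in $K_0$, so some degree is at least $m/a$.

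\bigskip

We prove Theorem~\ref{thm:span} by finding a fractional subgraph with small degrees and then rounding it. Bisets, uncrossing, and counting in laminar families are standard in network design, and we take them from there; see Fukunaga, Nutov, and Ravi~\cite{FNR}. The new step is Lemma~\ref{lem:fractional}, which derives the fractional subgraph from toughness.

For the rest of this section, $G=(V,E)$ satisfies the hypotheses of Theorem~\ref{thm:span}. It is complete or has connectivity greater than $2k-2$, so it is $k$-connected. Fix $R\subseteq V$ with $|R|=k$ and a new vertex $r$. Let $D$ be the digraph on $V\cup\{r\}$ whose arc set $A$ consists of both orientations of each edge of $G$ and an arc from $r$ to each vertex of $R$.

A \emph{biset} is a pair $\hat X=(X,X^+)$ with $\varnothing\ne X\subseteq X^+\subseteq V$. Its \emph{inner part} is $X$, and its \emph{boundary} is $\Gamma(\hat X)=X^+\setminus X$. Containment, union, and intersection of bisets are taken coordinatewise. An arc \emph{enters} $\hat X$ if its head is in $X$ and its tail is not in $X^+$. For $x\in[0,1]^A$, put
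\[
 f_x(\hat X)=|\Gamma(\hat X)|+\sum_{e\text{ enters }\hat X}x_e .
\]
We call $x$ \emph{feasible} if $f_x(\hat X)\ge k$ for all bisets $\hat X$, and we call $\hat X$ \emph{$x$-tight} if $f_x(\hat X)=k$. The \emph{load} of a vertex $v\in V$ is the sum of $x_e$ over the arcs $e$ with tail $v$.

The all-ones vector is feasible. Indeed, joining $r$ to $R$ preserves $k$-connectivity, so for $v\in X$ there are $k$ internally disjoint directed $r$--$v$ paths in $D$. Each has an internal vertex in $\Gamma(\hat X)$ or an arc entering $\hat X$.

The rounding theorem we need is the case $\alpha=2$ of~\cite[Theorem~1.1]{FNR}, which is proved there relative to the linear programming relaxation (see~\cite[Sections~2 and~3]{FNR}). It holds for any digraph with root $r$.

\begin{theorem}[Fukunaga, Nutov, and Ravi]\label{thm:FNR}
Let $b$ be a positive integer. If some feasible vector in $[0,1]^A$ has all loads at most $b$, then some feasible vector in $\{0,1\}^A$ has all loads at most $2b+2k-1$.
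\end{theorem}

A family of bisets is \emph{laminar} if any two members are nested or have disjoint inner parts.

\begin{lemma}\label{lem:uncross}
Let $x$ be feasible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\hat X,\hat Y$ are $x$-tight and $X\cap Y\ne\varnothing$, then $\hat X\cap\hat Y$ and $\hat X\cup\hat Y$ are $x$-tight. If, in addition, an arc $e$ with $x_e>0$ enters $\hat X$ and has its head outside $Y$, then $e$ enters $\hat X\cup\hat Y$.
\item There is a laminar family of $x$-tight bisets such that each arc $e$ with $x_e>0$ that enters some $x$-tight biset enters a member of the family.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc entering one of $\hat X\cap\hat Y$, $\hat X\cup\hat Y$ enters at least one of $\hat X,\hat Y$, and an arc entering both of the former enters both of the latter. Also $|\Gamma(\hat X)|=|X^+|-|X|$ is modular. Hence
\[
 2k=f_x(\hat X)+f_x(\hat Y)\ge f_x(\hat X\cap\hat Y)+f_x(\hat X\cup\hat Y)\ge2k.
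\]
So the intersection and union are tight, and each arc contributes equally to the two sums. An arc with head outside $Y$ cannot enter the intersection, and (i) follows.

For (ii), list all tight bisets as $\hat X_1,\hat X_2,\dots$ in nondecreasing order of $|X_i|+|X_i^+|$. Define $\hat Y_i$ recursively as the union of $\hat X_i$ with all $\hat Y_j$ such that $j<i$ and $Y_j\cap X_i\ne\varnothing$. Each $\hat Y_i$ is tight by (i). We show by induction on $i$ that $\hat Y_1,\dots,\hat Y_i$ form a laminar family. Suppose $j<i$ and $Y_j$ meets $Y_i$. If $Y_j$ meets $X_i$, then $\hat Y_j\subseteq\hat Y_i$. Otherwise $Y_j$ meets some $Y_l$, with $l<i$, that meets $X_i$. Then $\hat Y_j$ and $\hat Y_l$ are nested, which forces $\hat Y_j\subseteq\hat Y_l\subseteq\hat Y_i$.

Now let $e$ have head $u$ and enter a tight biset $\hat Z$, where $x_e>0$. Take the least $i$ with $u\in X_i$. The biset $\hat X_i\cap\hat Z$ is tight and has $u$ in its inner part, so it equals $\hat X_i$ by the choice of the order. Thus $\hat X_i\subseteq\hat Z$, and $e$ enters $\hat X_i$. For $j<i$ we have $Y_j\subseteq X_1\cup\dots\cup X_j$, so $u\notin Y_j$. Applying (i) once for each $\hat Y_j$ in the union defining $\hat Y_i$ shows that $e$ enters $\hat Y_i$.
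\end{proof}

\begin{lemma}\label{lem:fractional}
Some feasible vector has all loads at most $2k^2(1+k/\eps)$.
\end{lemma}

\begin{proof}
The feasible vectors form a nonempty compact set. Choose one, $x$, whose maximum load $\lambda$ is as small as possible and, subject to this, for which the set $S$ of vertices of load $\lambda$ is as small as possible. We may assume $\lambda>0$. Let $A_S$ be the set of arcs $e$ with tail in $S$ and $x_e>0$. Obtain a feasible vector $y$ from $x$ by raising to $1$ the value of every arc whose tail is not in $S$.

Every $e\in A_S$ enters a $y$-tight biset. If not, a slight decrease of $y_e$ gives a feasible vector $y'$. For small $\eta>0$, the feasible vector $(1-\eta)x+\eta y'$ then has all loads at most $\lambda$, with strict inequality outside $S$ and at the tail of $e$. This contradicts the choice of $x$.

By Lemma~\ref{lem:uncross}(ii), there is a laminar family $\LL$ of $y$-tight bisets such that each arc of $A_S$ enters a member of $\LL$. Take $\LL$ minimal under inclusion. Then each member has a \emph{private arc}: an arc of $A_S$ that enters it and no other member. As this arc has positive value, $|\Gamma(\hat X)|\le k-1$ for all $\hat X\in\LL$. Moreover,
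\begin{equation}\label{eq:load}
 \lambda|S|=\sum_{e\in A_S}y_e\le k|\LL|.
\end{equation}
Containment makes $\LL$ a rooted forest whose leaves are the minimal members. Distinct leaves have disjoint inner parts. Let $p_1$ be the number of leaves whose inner part meets $S$, and let $p_0$ be the number of other leaves.

\bigskip

We first bound $|\LL|$ in terms of $|S|$ and $p_0$. Partition $\LL$ into maximal chains $\hat Y_0\subset\hat Y_1\subset\dots\subset\hat Y_m$ in which $\hat Y_{i-1}$ is the only child of $\hat Y_i$ for $1\le i\le m$. Each chain starts at a leaf or at a member with at least two children, so there are at most $2(p_0+p_1)$ chains. The private arc of $\hat Y_{i-1}$ has its head in $Y_i$ but does not enter $\hat Y_i$, so its tail lies in $S\cap(Y_i^+\setminus Y_{i-1}^+)$. These $m$ tails are distinct and lie in $(Y_m\setminus Y_0)\cup\Gamma(\hat Y_m)$. The number of members of the chain is therefore
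\[
 m+1\le|S\cap(Y_m\setminus Y_0)|+k.
\]
For $v\in Y_m\setminus Y_0$, the smallest member of $\LL$ with $v$ in its inner part is one of $\hat Y_1,\dots,\hat Y_m$. Hence the sets $Y_m\setminus Y_0$ from different chains are disjoint from each other and from the inner parts of the leaves. Summing over the chains, and using $p_1\le|S|$, we get
\begin{equation}\label{eq:size}
 |\LL|\le(|S|-p_1)+2k(p_0+p_1)\le2k(|S|+p_0).
\end{equation}

\bigskip

Next we use toughness to bound $p_0$. Let $\hat X$ be a leaf with $X\cap S=\varnothing$, and let $N(X)$ be the set of vertices of $V\setminus X$ with a neighbor in $X$ in $G$. A vertex of $N(X)\setminus S$ either lies in $\Gamma(\hat X)$ or is the tail of an arc of $y$-value $1$ entering $\hat X$. The private arc of $\hat X$ makes a further positive contribution to $f_y(\hat X)=k$. Consequently,
\[
 |N(X)\setminus S|\le k-1.
\]
The $p_0$ sets $X$ of this kind are disjoint and avoid $S$, so each has edges to at most $k-1$ of the others. We can thus greedily choose $q\ge p_0/k$ of them with no edges between any two. Deleting $S$ and the neighborhoods of the chosen sets removes at most $|S|+(k-1)q$ vertices, none in a chosen set, and leaves at least $q$ components. If $q\ge2$, then
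\[
 |S|+(k-1)q\ge(k-1+\eps)q,
\]
so $q\le|S|/\eps$. This also holds if $q\le1$, because $S\ne\varnothing$ and $\eps\le1$. Hence $p_0\le k|S|/\eps$, and \eqref{eq:load} and \eqref{eq:size} give $\lambda\le2k^2(1+k/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Put $b=\lceil2k^2(1+k/\eps)\rceil$. By Lemma~\ref{lem:fractional} and Theorem~\ref{thm:FNR}, there is a set $J\subseteq A$ with feasible indicator vector such that each vertex of $V$ is the tail of at most $2b+2k-1$ arcs of $J$. Take $J$ minimal, so that each of its arcs enters a biset that is tight for this vector. Given $u\in V$, choose such a biset for each arc of $J$ with head $u$. If there are any such arcs, they all enter the intersection of the chosen bisets, which is tight by Lemma~\ref{lem:uncross}(i). So $u$ is the head of at most $k$ arcs of $J$.

Let $F_0$ be the spanning subgraph of $G$ formed by the edges having an orientation in $J$. Obtain $F$ from $F_0$ by adding, for each pair of vertices of $R$, the edges of $k$ internally disjoint paths of $G$ between them. Each pair adds at most $k$ to any degree, so
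\[
 \Delta(F)\le(2b+2k-1)+k+k\binom k2
 \le\frac{4k^3}{\eps}+4k^2+3k+1+\frac{k^3}{2}\le\frac{8k^3}{\eps}.
\]
Let $Z\subseteq V$ with $|Z|<k$. The vertex set $X$ of each component of $F_0-Z$ meets $R$, since otherwise no arc of $J$ would enter the biset $(X,X\cup Z)$, contrary to feasibility. The added paths put all of $R\setminus Z$ in one component of $F-Z$. Thus $F-Z$ is connected, and $F$ is $k$-connected.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We apply Theorem~\ref{thm:span} with $k=2$ for \eqref{eq:main1} and with $k=3$ for \eqref{eq:main2}. We also need two results on $3$-connected graphs. The first is from~\cite{BL}. The second, from~\cite{CGYZ}, sharpens a polynomial bound of Jackson and Wormald~\cite{JW}.

\begin{theorem}[Bondy and Locke]\label{thm:BL}
A $3$-connected graph with a path of length $\ell$ has a cycle of length at least $2\ell/5$.
\end{theorem}

\begin{theorem}[Chen, Gao, Yu, and Zang]\label{thm:CGYZ}
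Fix an integer $d\ge4$, and put $\beta=\max\{64,4d+1\}$. Every $3$-connected $n$-vertex graph of maximum degree at most $d$ has circumference $\Omega(n^{1/\log_2\beta})$.
\end{theorem}

It remains to find long paths in $2$-connected graphs of bounded degree. For cubic graphs, Blanchard, Fischer, Lachish, and Reidl~\cite{BFLR} obtained length $\Omega(\log^2n/\log\log n)$, while examples of Lang and Walther~\cite{LW} (see also~\cite{BFLR}) have only paths of length $O(\log^2n)$. The next lemma closes this gap. As in the proof of Bria\'nski et al.~\cite{BJM} comparing treedepth with circumference, we remove a vertex and follow a sequence of blocks.

Fix a real number $d\ge2$, and define
\[
 g(z)=\frac{\log(1+z)}{\log(1+d)},\qquad
 \varphi(m)=\frac1d\int_0^m\frac{g(z)}{z}\,dz.
\]
Since $g$ is concave and $g(0)=0$, it is subadditive and $g(z)/z$ is nonincreasing. Replacing the denominator $z$ by $1+z$ shows that
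\begin{equation}\label{eq:phi}
 \varphi(m)\ge\frac{\log^2(1+m)}{2d\log(1+d)}.
\end{equation}

\begin{lemma}\label{lem:path}
Let $F$ be a single edge or a $2$-connected graph, with $m$ edges and maximum degree at most $d$, and let $u\in V(F)$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each vertex $v\ne u$, there is a $u$--$v$ path in $F$ of length at least $g(m)$;
\item there is a path in $F$ starting at $u$ of length at least $\varphi(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=1$ holds because $g(z)\le z$. Let $F$ be $2$-connected, and form $F'$ by splitting $u$ into vertices of degree one, one for each edge at $u$. Then $F'$ is connected and has $m$ edges. Its blocks are the blocks of $F-u$ and at most $d$ pendant edges, and each has fewer than $m$ edges.

Consider the block--cutvertex tree of $F'$. No block of $F-u$ is a leaf of this tree, since its unique cut vertex would separate its other vertices from $u$ in $F$. So the leaves are precisely the pendant edges. For any node $\xi$, the tree is therefore covered by the at most $d$ paths from the pendant edges to $\xi$. We call these paths the \emph{routes} to $\xi$.

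For (i), let $\xi=v$ if $v$ is a cut vertex of $F'$, and otherwise let $\xi$ be the block containing $v$. On some route to $\xi$ the blocks have $1,m_1,\dots,m_s$ edges, starting with the pendant edge, where $M=m_1+\dots+m_s$ satisfies $d(1+M)\ge m$. Travel from the copy of $u$ to $v$ through these blocks. Each block is entered and left at distinct vertices, so induction gives a $u$--$v$ path in $F$ of length at least
\[
 1+\sum_{i=1}^sg(m_i)\ge1+g(M)=\frac{\log\bigl((1+d)(1+M)\bigr)}{\log(1+d)}\ge g(m).
\]

For (ii), let $B$ be a block of $F-u$ with the most edges, say $\mu$. Every block of $F'$ has at most $\mu$ edges. On some route to $B$, the blocks before $B$ have $m_0,\dots,m_s$ edges with $m_0+\dots+m_s\ge(m-\mu)/d$. Starting at the copy of $u$, cross these blocks using (i), and then continue inside $B$ using (ii) at the vertex of arrival. This gives a path in $F$ starting at $u$ of length at least
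\[
 \sum_{i=0}^sg(m_i)+\varphi(\mu)\ge\frac{m-\mu}{d}\cdot\frac{g(\mu)}{\mu}+\varphi(\mu)\ge\varphi(m),
\]
where both inequalities use the monotonicity of $g(z)/z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both bounds are trivial for complete graphs, so let $G$ be non-complete.

Suppose $G$ is $(1+\eps)$-tough. By Theorem~\ref{thm:span}, it has a $2$-connected spanning subgraph of maximum degree at most $d=64/\eps$. This subgraph has at least $n$ edges, so Lemma~\ref{lem:path}(ii) and \eqref{eq:phi} give a path of length at least $\log^2n/(2d\log(1+d))$. The graph $G$ itself has connectivity at least $2+2\eps$, so it is $3$-connected. Theorem~\ref{thm:BL}, applied to $G$, yields
\[
 \circum(G)\ge\frac{\log^2n}{5d\log(1+d)}\ge\frac{\eps\log^2n}{320\log(65/\eps)}.
\]

Suppose now that $G$ is $(2+\eps)$-tough and $n$ is large. By Theorem~\ref{thm:span}, it has a $3$-connected spanning subgraph of maximum degree at most $d=\lfloor216/\eps\rfloor$. Theorem~\ref{thm:CGYZ} applies to this subgraph with $\beta=4d+1\le865/\eps$. Since $\log_2\beta<10+\log_2(1/\eps)$, we obtain \eqref{eq:main2} for all sufficiently large $n$.
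\end{proof}

\section{Proof of Theorem \ref{thm:example}}

The construction repeats, at each branching of a binary tree, the two-triangle obstruction in the non-hamiltonian graphs of Bauer, Broersma, and Veldman~\cite{BBV}. Tree-like graphs whose paths have length $O(\log^2n)$ also appear in~\cite{LW,BFLR}, and in~\cite{SV2}, where the toughness tends to $1$.

Let $N$ be the largest odd integer with $4N+2\le n$. Let $T$ be the tree on $\{1,\dots,N\}$, rooted at $1$, in which $i$ has children $2i$ and $2i+1$ whenever $2i+1\le N$. It has $h=\lfloor\log_2N\rfloor+1\le\log_2n$ levels. Take disjoint cliques
\[
 Q_z=\{a_z,b_z,a'_z,b'_z\}\qquad(z\in V(T)),
\]
and enlarge the clique of the root by $n-4N-2\le7$ further vertices. For each node $z$ with children $y,w$, add the edges of the two triangles
\[
 a'_za_ya_w\qquad\text{and}\qquad b'_zb_yb_w,
\]
which we call the triangles \emph{at $z$}. All these triangles are vertex-disjoint. Call the resulting graph $H$. Let $G$ be obtained from $H$ by adding two vertices, each adjacent to all other vertices. Then $G$ has $n$ vertices.

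\begin{lemma}\label{lem:tough}
Every $S\subseteq V(H)$ satisfies $\omega(H-S)\le1+|S|/2$.
\end{lemma}

\begin{proof}
Define a graph $T_S$ on $V(T)$ by joining two nodes when an edge of $H-S$ joins their cliques. Each set $Q_z\setminus S$ is empty or a clique, so $\omega(H-S)\le\omega(T_S)$. For a node $z$ with children $y,w$, let $c_z$ be the number of components of $T_S[\{z,y,w\}]$. If $c_z=2$, then $S$ meets both triangles at $z$. If $c_z=3$, then $S$ contains at least two vertices of each. Hence $|S|\ge2\sum_z(c_z-1)$. Adding $c_z-1$ suitable edges within each triple $\{z,y,w\}$ makes $T_S$ connected, so $\omega(T_S)\le1+\sum_z(c_z-1)\le1+|S|/2$.
\end{proof}

\begin{lemma}\label{lem:short}
Every path in $H$ has at most $12h^2-1$ vertices.
\end{lemma}

\begin{proof}
For a non-root node $z$, let $H_z$ be the subgraph induced by the cliques of $z$ and its descendants. Only $a_z$ and $b_z$ have neighbors in $H$ outside $H_z$. So if a path $P$ in $H$ has no end in $H_z$, then either its vertices in $H_z$ all belong to $\{a_z,b_z\}$, or they form an $a_z$--$b_z$ subpath of $P$ with an internal vertex. In the second case we say that $P$ \emph{crosses} $H_z$.

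We claim that if the subtree of $T$ rooted at $z$ has at most $j$ levels, then each $a_z$--$b_z$ path $P$ in $H_z$ has at most $6j$ vertices. This is clear when $z$ is a leaf. Otherwise let $y,w$ be the children of $z$, and suppose $P$ crosses both $H_y$ and $H_w$. The ends of $P$ lie in $Q_z$, and only the vertices $a'_z,b'_z$ of $Q_z$ have neighbors in $H_y\cup H_w$. Thus $P$ has an $a'_z$--$b'_z$ subpath whose interior consists of the two crossings, one after the other. Say $H_y$ comes first. This subpath must have the form
\[
 a'_z,\ a_y,\dots,b_y,\ b_w,\dots,a_w,\ b'_z,
\]
which is impossible because $a_w$ is not adjacent to $b'_z$. So $P$ has at most two vertices in one of $H_y,H_w$, and by induction at most $6(j-1)$ in the other. With at most four vertices in $Q_z$, this proves the claim.

Now let $P$ be any path in $H$. Let $U$ consist of the nodes whose cliques contain an end of $P$, together with their ancestors. Then $|U|\le2h-1$, and $T-U$ has at most $|U|+1\le2h$ components. Each component is the subtree rooted at some non-root node $z$, has at most $h-1$ levels, and is such that $P$ has no end in $H_z$. By the claim, $P$ has at most $6(h-1)$ vertices in each such $H_z$. Therefore
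\[
 |V(P)|\le4(2h-1)+7+12h(h-1)=12h^2-4h+3\le12h^2-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
A vertex cut of $G$ consists of the two added vertices and a set $S\subseteq V(H)$. Its size is $|S|+2\ge2\omega(H-S)$ by Lemma~\ref{lem:tough}, so $G$ is $2$-tough. The vertices of $H$ on a cycle of $G$ are covered by at most two paths of $H$. Lemma~\ref{lem:short} now gives
\[
 \circum(G)\le2(12h^2-1)+2=24h^2\le24(\log_2n)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $t\le1$, combine \eqref{eq:SV} with the examples of~\cite{BHJV}. For $1<t\le2$, combine \eqref{eq:main1} with Theorem~\ref{thm:example}, noting that a $2$-tough graph is $t$-tough. For $t>2$, apply \eqref{eq:main2} with $\eps=\min\{1,t-2\}$. This gives the inequality of Conjecture~\ref{conj} for all large $n$. Since $\gamma(t,n)\ge3$, decreasing $\delta_t$ covers the finitely many remaining values.
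\end{proof}

\end{document}
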